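\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E_q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dH}{\,\mathrm d\mathcal H^1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Curvature regularity for critical points of tangent-point energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider knots and links that are critical for the tangent-point energy with an exponent $q>2$. Their Euler--Lagrange equation is a degenerate nonlocal system. We prove that the curvature exists and is H\"older continuous everywhere, with a bound in terms of energy and length in the case of knots. Critical curves are smooth away from inflection points and from the endpoints of cross tangents. If $q$ is an even integer, they are smooth on an open dense set. For every other $q$ we construct a critical link that is not smooth.
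\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper deals with the regularity of critical points of the tangent-point energy
\begin{equation}\label{TP}
 \E(\Gamma)=\iint_{\Gamma\times\Gamma}K(X,Y)^q\dH(X)\dH(Y),
 \qquad K(X,Y)=\frac{2\dist(Y,L_X)}{|X-Y|^2}.
\end{equation}
Here $q>2$, and $\Gamma\subset\R^n$, $n\ge2$, is a \emph{link}, i.e.~a compact embedded one-dimensional $C^1$-manifold without boundary. A connected link is a \emph{knot}. By $L_X$ we denote the tangent line at $X$, so $K(X,Y)$ is the curvature of the circle that touches $\Gamma$ at $X$ and passes through $Y$. Critical points are taken with respect to prescribed lengths; see Definition~\ref{def:crit}.

Our \textbf{main result} is that, for every $q>2$ and in every codimension, critical points of $\E$ are of class $C^{2,\alpha}$. In particular, this holds for the minimizers in each tame knot class. We also show that $C^{2,\alpha}$ cannot in general be replaced by $C^\infty$.

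Finite energy alone implies the regularity $W^{2-\frac1q,q}\subset C^{1,1-\frac2q}$, and no more \cite{SM,Bl}. To our knowledge, nothing better was known for critical points or minimizers of \eqref{TP}, not even the existence of an integrable curvature. The obstacle is that the tangent solves a degenerate system of fractional $q$-Laplace type. For this reason Blatt \& Reiter \cite{BR} introduced modified energies with a non-degenerate equation. They proved smoothness of the critical points of those, and stated that they did not expect this to persist in the degenerate case.

Our starting point is the method by which B\"ogelein, Duzaar, Liao, Molica Bisci \& Servadei \cite{BDLMS} proved gradient regularity for scalar $(s,p)$-harmonic functions.

\subsection{Results}
The first result concerns all points of a critical curve.

\begin{theorem}[H\"older continuity of the curvature]\label{thm:main}
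Let $q>2$ and $n\ge2$. There exists $\alpha=\alpha(n,q)\in(0,\frac12)$ such that every critical link of $\E$ in $\R^n$ is of class $C^{2,\alpha}$. If $\gamma$ is the arc length parametrization of a critical knot of length one and energy at most $E$, then
\[
 \|\gamma''\|_{C^{0,\alpha}(\R/\mathbb Z)}\le C(n,q,E).
\]
\end{theorem}

Consequently $K$ extends continuously to $\Gamma\times\Gamma$, and $K(X,X)$ is the curvature at $X$. The zeros of $K$ are the inflection points and the \emph{cross tangents}, i.e.~the pairs $X\ne Y$ with $Y\in L_X$. Only these zeros can obstruct smoothness.

\begin{theorem}[Higher regularity]\label{thm:smooth}
Let $q>2$. Every critical link $\Gamma$ of $\E$ is of class $C^\infty$ on the open subset
\[
 \big\{X\in\Gamma: K(X,Y)K(Y,X)>0\ \text{for all }Y\in\Gamma\big\}.
\]
If $q$ is an even integer, then $\Gamma$ is of class $C^\infty$ wherever its curvature does not vanish, and hence on an open dense subset.
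\end{theorem}

Cross tangents do produce singularities. For links, this confirms the expectation expressed in \cite{BR}.

\begin{theorem}[Failure of smoothness]\label{thm:example}
Let $q>2$ not be an even integer. There is a link in $\R^2$ with three components which minimizes $\E$ among all links of the same planar isotopy type and the same component lengths, and which is not of class $C^\infty$. It is critical in $\R^n$ for every $n\ge2$.
\end{theorem}

We do not determine the optimal $\alpha$. Nor do we decide whether singular points occur on knots, or for even $q$.

\subsection{Brief account of the literature}
The energies \eqref{TP} were proposed by Gonzalez \& Maddocks \cite{GM} as integral relaxations of ropelength, and they are used in computational geometry \cite{YSC}. Strzelecki \& von der Mosel \cite{SM} established self-avoidance and $C^{1,1-2/q}$-regularity, and Blatt \cite{Bl} identified the energy space. Minimizers exist in all tame knot classes \cite[Theorem 1.3]{BR}. In the limiting case of ropelength, minimizing links are $C^{1,1}$ but need not be $C^2$ \cite{CKS}.

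Smoothness of critical points is known for several energies posed in Hilbert spaces. These include the M\"obius energy \cite{FHW,He,BRS} and modified Menger curvatures \cite{BR2}. They also include the energies $\mathrm{TP}^{(p,q)}$ with integrand $\dist(Y,L_X)^q/|X-Y|^p$ when $q=2$ and $4<p<5$; see \cite{BR,FSSM}. In the scale-invariant case $p=q+2$, critical points are $C^{1,\alpha}$ \cite{BRSV}. None of these results covers \eqref{TP}, where $p=2q>4$.

Finite differences were applied to the fractional $p$-Laplacian by Brasco \& Lindgren \cite{BL} and were developed further in \cite{BDLMS}. Recently, Martino, Mazowiecka \& Schikorra \cite[\S 6]{MMS} used them for minimizing fractional harmonic maps on the circle.

\subsection{Plan of the proof}
We write $\Gamma$ locally as the graph of a map $u$. The energy then splits into a translation invariant singular part and an ordinary first order functional.

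In Sections~\ref{sec:energy} and~\ref{sec:W2p} we follow the scheme of \cite{BDLMS}. We take finite differences of the equation and treat a cut-off term by discrete integration by parts. We then feed the H\"older continuity already obtained back into the energy inequality. This gives $u''\in L^p$ for any finite $p$. Unlike \cite{BDLMS}, we cannot test with high powers of a difference, because for systems this destroys monotonicity. The one-dimensional Morrey embedding takes over that role.

The iteration does not reach $u''\in L^\infty$. It does show that a nonlinear function of the local averages of $u''$ has a square integrable derivative with respect to the position of the averaging interval. Nothing is obtained about the derivative with respect to its length. The new observation is that, since averages over different lengths commute, the first of these derivatives already controls the oscillation of $|u''|^{\frac{q-2}2}u''$ (Lemma~\ref{lem:poinc}). A weighted form of Widman's hole-filling \cite{Wi} then proves Theorem~\ref{thm:main}.

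Theorem~\ref{thm:smooth} follows from differences of high order. For Theorem~\ref{thm:example} we trap two short curves inside a long one. Our curvature estimate forces the short curves to be strictly convex, and their common tangents are then incompatible with smoothness.

\section{Preliminaries}

\subsection{Notation}
We write $I_r(x_o)=(x_o-r,x_o+r)$, $I_r=I_r(0)$, $Q_r(x_o)=I_r(x_o)\times I_r$, and $\langle a\rangle=(1+|a|^2)^{1/2}$. Constants $c_o,C_o>0$, and those implicit in $\approx$, depend only on $n$ and $q$. All constants may change between occurrences.

\begin{definition}[Critical links]\label{def:crit}
A link $\Gamma$ with components $\Gamma_i$ and $\E(\Gamma)<\infty$ is critical if there are numbers $\lambda_i$ such that
\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Big[\E(\Xi_t(\Gamma))+\sum_i\lambda_i\mathcal H^1(\Xi_t(\Gamma_i))\Big]=0
\]
whenever $\Xi_t=\mathrm{id}+t\mathcal X$ with $\mathcal X\in C_c^\infty(\R^n,\R^n)$.
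\end{definition}

The expansion $\Xi_t(Y)-\Xi_t(X)=D\Xi_t(X)(Y-X)+O(|X-Y|^2)$ shows that the transformed integrand and its $t$-derivative are bounded by $C(1+K^q)$. Hence the energy is $C^1$ in $t$, also for families $\mathrm{id}+\sum t_j\mathcal X_j$. By the multiplier rule, minimizers in an isotopy class are critical if the total length, or the length of each component, is prescribed.

We use two known facts.
\begin{itemize}
\item[(F1)] \cite[\S 2]{BR} The arc length parametrization $\gamma$ of a knot of length one and energy at most $E$ satisfies $\|\gamma'\|_{C^{0,1-2/q}}\le C$ and $\dist_{\R/\mathbb Z}(s,s')\le C|\gamma(s)-\gamma(s')|$, with $C=C(n,q,E)$.
\item[(F2)] \cite[Theorem 1.1]{SM} The image of a closed rectifiable path of finite energy, injective or not, is a topological one-manifold, possibly with boundary.
\end{itemize}

\subsection{Algebraic inequalities}
For $\xi,c\in\R^{n-1}$ let
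\[
 V(\xi)=|\xi|^{\frac{q-2}2}\xi,\qquad \phi_c(\xi)=|c|^{q-2}|\xi-c|^2+|\xi-c|^q .
\]
The function $\phi_c$ is convex. It is well known (cf.~\cite{GiMo}) that
\begin{equation}\label{V}
 |V(\xi)-V(c)|^2\approx(|\xi|+|c|)^{q-2}|\xi-c|^2\approx\phi_c(\xi).
\end{equation}
From $|\zeta|\le|c|+|\zeta-c|$ and Young's inequality we also have
\begin{equation}\label{shift}
 |\zeta|^{q-2}|\xi-c|^2\le C_o\big[\phi_c(\zeta)+\phi_c(\xi)\big].
\end{equation}

\subsection{Finite differences and fractional Sobolev spaces}
Let $\tau_hg(x)=g(x+h)-g(x)$. On functions of $(x,z)$, the operator $\tau_h$ acts on $x$ only. It commutes with the operators
\begin{gather*}
 \overline g(x,z)=\int_0^1g(x+tz)\dd t,\qquad
 \cU g(x,z)=\big(g(x),g(x+z),\overline g(x,z)\big),\\
 \cR g(x,z)=\frac2z\big[\overline g(x,z)-g(x)\big].
\end{gather*}
For absolutely continuous $g$, the last one is an average of $g'$:
\begin{equation}\label{avg}
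 \cR g(x,z)=\int_0^12(1-t)g'(x+tz)\dd t.
\end{equation}
For scalar $\eta$ we have the product rule
\begin{equation}\label{product}
 \cR(\eta g)=\eta(x)\cR g+\frac2z\int_0^1\big[\eta(x+tz)-\eta(x)\big]g(x+tz)\dd t .
\end{equation}

\begin{lemma}\label{lem:frac}
Let $p\ge2$, let $g$ be continuous on an interval $J$, and let $A$ be the norm of $\cR g$ in $L^p(\{(x,z):x,x+z\in J\})$. Then
\[
 \tfrac12A\le[g]_{W^{1-1/p,p}(J)}\le A,\qquad
 \int_{J\cap(J-h)}|\tau_hg|^p\dd x\le C(p)|h|^{p-1}A^p .
\]
If $p>2$, then also $|\tau_hg|\le C(p)|h|^{1-\frac2p}A$ on $J\cap(J-h)$.
\end{lemma}

\begin{proof}
The seminorm is the $L^p$-norm of $\frac1z[g(x+z)-g(x)]$. This quotient equals $\frac12[\cR g(x,z)+\cR g(x+z,-z)]$, which gives the upper bound. The lower bound follows from $\cR g=\frac2z\int_0^1\tau_{tz}g\dd t$ and Minkowski's inequality. For the second assertion, raise $|\tau_hg(x)|\le|g(x+h)-g(y)|+|g(y)-g(x)|$ to the power $p$, average over $y$ between $x$ and $x+h$, and integrate. The last assertion is Morrey's embedding \cite[Theorem 8.2]{DPV}.
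\end{proof}

The next lemma is classical; see \cite[Chapters 2 and 6]{DL}.

\begin{lemma}\label{lem:marchaud}
Let $p\in[1,\infty]$, $N\in\mathbb N$, $\beta>0$, $m>1$, and $0<h_o\le\frac1N$. Suppose that $\|g\|_{L^p(I_{m+1})}\le A$ and $\|\tau_h^Ng\|_{L^p(I_m)}\le A|h|^\beta$ for $|h|\le h_o$. Then $\|g\|_{W^{k,p}(I_{m-1})}\le CA$ for all integers $0\le k<\beta$. If $p=\infty$ and $\beta<1$, then $\|g\|_{C^{0,\beta}(I_{m-1})}\le CA$. The constant does not depend on $g$ or $A$.
\end{lemma}

\subsection{The Euler--Lagrange system}
Let $\Gamma$ be critical, $X_o\in\Gamma$ and $M\ge10$. A \emph{chart of size $M$} at $X_o$ is a similarity of $\R^n=\R\times\R^{n-1}$ after which $X_o=0$ and
\[
 \Gamma\cap(I_M\times B_{2M})=\{(x,u(x)):x\in I_M\},\qquad |u'|\le1 .
\]
Charts of any size are obtained by magnification. We work with the transformed link, which is again critical. Let $\lambda$ be the multiplier of its component through $0$, and let
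\[
 \Lambda\ge\E(\Gamma)+|\lambda|+\int_\Gamma(1+|Y|)^{-q}\dH(Y).
\]
Until the end of Section~\ref{sec:holder}, constants $C$ depend only on $n,q,M,\Lambda$, and on $p$ in Section~\ref{sec:W2p}. We put
\[
 v=u',\qquad U=\cU v,\qquad R=\cR v .
\]
If $X$ and $Y$ lie over $x$ and $x+z$, then $Y-X=z(1,\overline v)=z(1,v(x))+\frac12z^2(0,R)$. Thus the energy of the graph has the density $F(U,R)\dd x\dd z$, where
\[
 F(U,R)=\frac{\langle a_1\rangle\langle a_2\rangle}{\langle a_3\rangle^{2q}}
 \Big(|R|^2-\frac{(a_1\cdot R)^2}{\langle a_1\rangle^2}\Big)^{\frac q2},\qquad U=(a_1,a_2,a_3).
\]
The function $F$ is $C^2$, and it is smooth where $R\ne0$. For $|a_i|\le1$ it satisfies
\begin{equation}\label{F}
 F\approx|R|^q,\qquad F_{RR}\ge c_o|R|^{q-2}\,\mathrm{Id},\qquad
 |D_U^iD_R^jF|\le C_o|R|^{q-j}\quad(i+j\le2).
\end{equation}
In particular $\|R\|_{L^q}\le C$, and $v\in W^{1-1/q,q}(I_M)$ by Lemma~\ref{lem:frac}.

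Fix an even function $\theta\in C_c^\infty(I_2,[0,1])$ with $\theta=1$ on $I_1$. Let $\vartheta(x,Y)=\theta(Y_1-x)$ for $Y$ on the graph, and $\vartheta(x,Y)=0$ for all other $Y\in\Gamma$. For $X=(x,\xi)\in I_{M-4}\times B_M$ and $|a|<2$ define
\begin{equation}\label{G}
 G(x,\xi,a)=\langle a\rangle\Big[\lambda+\int_\Gamma\big(1-\vartheta(x,Y)\big)\big(K_a(X,Y)^q+K(Y,X)^q\big)\dH(Y)\Big],
\end{equation}
where $K_a$ is formed as in \eqref{TP} with the line $X+\R(1,a)$. Only points with $|X-Y|\ge1$ contribute. There, both kernels are norms of vector fields that are smooth in $(X,a)$, with derivatives of size $O(|X-Y|^{-1})$. As $q>2$, we conclude that $\|G\|_{C^2}\le C$. We abbreviate
\begin{gather*}
 S=F_R(U,R),\qquad T=F_U(U,R),\\
 f(x)=G_a(x,u(x),v(x))-\int_0^xG_\xi(y,u(y),v(y))\dd y .
\end{gather*}

\begin{lemma}\label{lem:EL}
Every $g\in W^{1-1/q,q}$ with compact support in $I_{M-4}$ and zero mean satisfies
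\begin{equation}\label{EL}
 \iint\theta(z)\big[S\cdot\cR g+T\cdot\cU g\big]\dd x\dd z+\int f\cdot g\dd x=0 .
\end{equation}
Every $g\in W^{1-1/q,q}$ with compact support in $I_{M-5}$ satisfies, for $N\ge1$ and $N|h|\le1$,
\begin{equation}\label{ELh}
 \iint\theta(z)\big[\tau_h^NS\cdot\cR g+\tau_h^NT\cdot\cU g\big]\dd x\dd z+\int\tau_h^Nf\cdot g\dd x=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(I_{M-4},\R^{n-1})$ have a support of diameter less than one. Replacing $u$ by $u_t=u+t\varphi$ is a variation as in Definition~\ref{def:crit}. Split the energy by means of $\vartheta$ and $1-\vartheta$. In a pair that is charged by $1-\vartheta$, at most one point moves. So, up to a constant, the varied functional equals
\[
 \iint\theta(z)F(\cU u_t',\cR u_t')\dd x\dd z+\int G(x,u_t,u_t')\dd x .
\]
Differentiation gives \eqref{EL} for $g=\varphi'$. A partition of unity removes the restriction on the diameter. Since $S\in L^{q/(q-1)}$ and $T\in L^1$, mollification and Lemma~\ref{lem:frac} yield the general case. For \eqref{ELh}, test \eqref{EL} with $\tau_{-h}^Ng$, which has zero mean.
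\end{proof}

With the abbreviations
\[
 A_h=|R(x,z)|+|R(x+h,z)|,\qquad E_h=|\tau_hV(R)|\approx A_h^{\frac q2-1}|\tau_hR|,
\]
the bounds \eqref{F} and $\|G\|_{C^2}\le C$ imply
\begin{equation}\label{structure}
\begin{aligned}
 \tau_hS\cdot\tau_hR&\ge c_oE_h^2-C_oA_h^{\frac q2}E_h|\tau_hU|,\\
 |\tau_hS|&\le C_o\big[A_h^{\frac q2-1}E_h+A_h^{q-1}|\tau_hU|\big],\\
 |\tau_hT|&\le C_o\big[A_h^{\frac q2}E_h+A_h^{q}|\tau_hU|\big],\\
 |\tau_hf|&\le C\big[|h|+|\tau_hv|\big].
\end{aligned}
\end{equation}

\section{Energy inequality}\label{sec:energy}

The following inequality controls differences of the averaged second derivative by differences of the slope.

\begin{proposition}[Energy inequality]\label{prop:energy}
For $|x_o|\le M-8$ and $|h|\le\frac14$ we have
\[
 \iint_{Q_1(x_o)}E_h^2\dd x\dd z\le C\sup_{t\in[0,1]}\iint_{I_4(x_o)\times I_2}
 \big(1+|R(x+th,z)|^q\big)\big(|h|+|\tau_hU|\big)^2\dd x\dd z .
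\]
\end{proposition}

\begin{proof}
Denote the supremum by $\mathbf J$ and let $B_h=|h|+|\tau_hU|$. Choose $\eta\in C_c^\infty(I_2(x_o),[0,1])$ with $\eta=1$ on $I_1(x_o)$. Put $w=\tau_hu$, so that $|w|\le|h|$ and $w'=\tau_hv$. We use \eqref{ELh} with $N=1$ and $g=(\eta^2w)'$. The double integral extends only over $I_4(x_o)\times I_2$.

Since $\cR(\psi')=2z^{-2}[\psi(x+z)-\psi(x)-z\psi'(x)]$ and $\eta(x+z)=\eta(x)+z\overline{\eta'}$, we find
\begin{align*}
 \cR g&=\eta(x)^2\tau_hR+\eta(x)\big[4\overline{\eta'}\,\overline{w'}+2\cR(\eta')w(x)\big]+\Psi,
 \qquad\Psi=2(\overline{\eta'})^2w(x+z),\\
 \overline g&=\eta(x)^2\overline{w'}+\big[2\eta(x)\overline{\eta'}+z(\overline{\eta'})^2\big]w(x+z).
\end{align*}
The bracket in the first line is bounded by $CB_h$, and $|\cU g|\le C(\eta(x)+|z|)B_h$. Moreover $|z||\tau_hR|\le4B_h$, so that $|z|E_h\le CA_h^{q/2-1}B_h$. Hence \eqref{structure} yields
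\[
 c_o\iint\theta\eta^2E_h^2\dd x\dd z\le C\iint\theta\eta E_h\big(1+A_h^{\frac q2}\big)B_h\dd x\dd z
 +C\mathbf J+\Big|\iint\theta\,\tau_hS\cdot\Psi\dd x\dd z\Big| ,
\]
where $\eta=\eta(x)$. The left-hand side is finite because $R\in L^q$. By Young's inequality, the first term on the right can be absorbed at the cost of $C\mathbf J$.

The last term has no factor $\eta$ and cannot be absorbed. Here we integrate by parts as in \cite[Lemma 2.16]{BDLMS}:
\[
 \iint\theta\,\tau_hS\cdot\Psi\dd x\dd z=-h\int_0^1\!\!\iint\theta\,S(x+th,z)\cdot\partial_x\Psi\dd x\dd z\dd t .
\]
As $|h||\partial_x\Psi|\le CB_h^2$ and $|S|\le C_o(1+|R|^q)$, this is bounded by $C\mathbf J$.
\end{proof}

\section{$W^{2,p}$-estimates}\label{sec:W2p}

We now iterate Proposition~\ref{prop:energy}.

\begin{proposition}[$W^{2,p}$-regularity]\label{prop:W2p}
For each $p\in[q+2,\infty)$ there is $M=M(p,q)$ such that in every chart of size $M$
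\[
 \|u''\|_{L^p(I_{20})}+\|\partial_xV(R)\|_{L^2(I_{10}\times I_2)}\le C .
\]
\end{proposition}

\begin{proof}
Suppose that $|v(x)-v(y)|\le C|x-y|^\beta$ on $I_m$ for some $\beta\in[0,1)$ and $10\le m\le M$. This is true for $\beta=0$ and $m=M$. By \eqref{V} and Proposition~\ref{prop:energy},
\[
 \iint_{Q_1(x_o)}|\cR(\tau_hv)|^q\dd x\dd z\le C|h|^{2\beta}\qquad\text{for }|x_o|\le m-8,\ |h|\le\tfrac14 .
\]
Applying Lemma~\ref{lem:frac} to $\tau_hv$ on the intervals $I_{1/2}(x_o)$, we obtain
\begin{equation}\label{second}
 \sup_{I_{m-8}}|\tau_h^2v|\le C|h|^{1-\frac2q(1-\beta)},\qquad
 \int_{I_{m-8}}|\tau_h^2v|^q\dd x\le C|h|^{q-1+2\beta}.
\end{equation}
By Lemma~\ref{lem:marchaud}, the first bound improves $\beta$ to $1-\frac2q(1-\beta)$ on $I_{m-9}$. After $j$ steps we have $1-\beta=(2/q)^j$ and $m=M-9j$.

Fix $j$ such that $(2/q)^j(p-q+2)<1$, and let $M=9j+29$. The second bound in \eqref{second} and $|\tau_h^2v|\le C|h|^\beta$ give
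\[
 \int_{I_{21}}|\tau_h^2v|^p\dd x\le C|h|^{p+1-(1-\beta)(p-q+2)} .
\]
The exponent exceeds $p$, so Lemma~\ref{lem:marchaud} bounds $v'=u''$ in $L^p(I_{20})$.

By \eqref{avg} and Minkowski's inequality, $R(\cdot,z)$ and $\tau_hU(\cdot,z)/h$ are now bounded in $L^p(I_{15})$, uniformly for $|z|<2$. Since $p\ge q+2$, H\"older's inequality bounds the right-hand side in Proposition~\ref{prop:energy} by $Ch^2$ for $|x_o|\le10$. For $1\le|z|<2$ we have $|R|\le4$ and $E_h\le C|\tau_hU|$. Thus $\|E_h\|_{L^2(I_{10}\times I_2)}\le C|h|$, which is the second claim.
\end{proof}

\section{H\"older continuity of the curvature}\label{sec:holder}

In this section $p=2q+4$ and $M=M(p,q)$. We set
\[
 \kappa=u'',\qquad W=V(\kappa)\mathbf 1_{I_{20}},\qquad e=|\partial_xV(R)|\,\mathbf 1_{I_{10}\times I_2}.
\]
Note that $V(R(\cdot,z))$ is absolutely continuous on $I_{10}$ for $0<|z|<2$. We fix $x_o\in I_1$ and write $J_r=I_r(x_o)$ and $(W)_r=\fint_{J_r}W\dd x$. For $r>0$ we define
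\[
 D(r)=\iint_{Q_r(x_o)}e^2\dd x\dd z,\qquad \Phi(r)=\fint_{J_r}|W-(W)_r|^2\dd x .
\]
By Proposition~\ref{prop:W2p}, $D(r)\le C$ for all $r$, and $\Phi(r)\le C$ for $r\ge1$. The next two lemmas bound each quantity by the other.

\begin{lemma}[Poincar\'e inequality]\label{lem:poinc}
For $r\in(0,1]$ we have
\[
 \Phi(r)\le C_o\iint_{Q_{2r}(x_o)}\Big(\frac{|z|}r\Big)^{\frac12}e^2\dd x\dd z .
\]
\end{lemma}

\begin{proof}
Let $x\in J_r$ and $0<z'<z<r$, and consider
\[
 \xi=\int_0^1\!\!\int_0^14(1-t)(1-t')\,\kappa(x+tz+t'z')\dd t\dd t' .
\]
By \eqref{avg}, $\xi$ is an average of values of $R(\cdot,z)$ on $[x,x+z]$. Jensen's inequality for $\phi_{R(x,z)}$ and \eqref{V} give
\[
 |V(\xi)-V(R(x,z))|\le C_o\int_x^{x+z}e(y,z)\dd y .
\]
But $\xi$ is also an average of values of $R(\cdot,z')$ on $[x,x+z]$, and the same argument applies. Therefore
\begin{equation}\label{commute}
 \|V(R(\cdot,z))-V(R(\cdot,z'))\|_{L^2(J_r)}
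 \le C_oz\big[\|e(\cdot,z)\|_{L^2(J_{2r})}+\|e(\cdot,z')\|_{L^2(J_{2r})}\big].
\end{equation}

For $j\ge0$ let $\mu_j$ be the integral of $e^2$ over $J_{2r}\times(2^{-j-1}r,2^{-j}r)$. Choose $z_j\in(2^{-j-1}r,2^{-j}r)$ with $\|e(\cdot,z_j)\|^2_{L^2(J_{2r})}\le2^{j+1}\mu_j/r$. The oscillation of $V(R(\cdot,z_0))$ on $J_r$ is at most $2\mu_0^{1/2}$. Moreover $R(\cdot,z_j)\to\kappa$ in $L^q(J_r)$, so $V(R(\cdot,z_j))\to W$ in $L^2(J_r)$. Summing \eqref{commute} over the pairs $(z_j,z_{j+1})$, we arrive at
\[
 \Phi(r)\le C_o\Big[\sum_{j\ge0}2^{-\frac j2}\mu_j^{\frac12}\Big]^2\le C_o\sum_{j\ge0}2^{-\frac j2}\mu_j .\qedhere
\]
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
For all $r>0$ and $\eps>0$ we have
\[
 D(r)\le C_o\sum_{k\ge0}2^{-\frac k4}\Big[\eps D(2^kr)+\frac1\eps\Phi(2^kr)\Big]+C\min\{r,1\}^{\frac14}.
\]
\end{lemma}

\begin{proof}
We may assume $r\le1$.

\emph{Step 1: The differentiated system.}
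Let $\eta\in C_c^\infty(J_{2r},[0,1])$ satisfy $\eta=1$ on $J_r$ and $|\eta'|\le2/r$. Define $c$ by $V(c)=(W)_r$. Then $|c|\le Cr^{-1/p}$ by H\"older's inequality. We test \eqref{ELh}, for $N=1$, with $\eta(\tau_hv/h-c)$. We divide by $h$ and use \eqref{product} and \eqref{structure}.

As $h\to0$, we have $E_h/|h|\to e$ in $L^2$, while $\tau_hv/h\to\kappa$ and $A_h\to2|R|$ in $L^p$. These convergences are strong and $p\ge q+2$, so we may pass to the limit. With
\[
 g=\eta(\kappa-c),\qquad
 \Psi=\frac2z\int_0^1\big[\eta(x+tz)-\eta(x)\big]\big[\kappa(x+tz)-c\big]\dd t,
\]
the outcome is $D(r)\le C_o\mathbf I+C\,\mathbf{II}$, where
\begin{align*}
 \mathbf I&=\iint e|R|^{\frac q2-1}|\Psi|\dd x\dd z,\\
 \mathbf{II}&=\iint\Big[e|R|^{\frac q2}\big(\eta(x)|\cU\kappa|+|\cU g|\big)
 +|R|^q|\cU\kappa||\cU g|+|R|^{q-1}|\cU\kappa||\Psi|\Big]\dd x\dd z\\
 &\quad+\int(1+|\kappa|)|g|\dd x .
\end{align*}
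The double integrals extend over $I_5\times I_2$. Let $\chi_t(x,z)$ be the indicator function of the set where $x\in J_{2r}$ or $x+tz\in J_{2r}$. For fixed $t$ and $z$, this set has measure at most $8r$. The properties of $\eta$ imply
\begin{equation}\label{Psi}
 |\Psi|\le\frac{C_o}{r+|z|}\int_0^1\chi_t(x,z)|\kappa(x+tz)-c|\dd t .
\end{equation}

\emph{Step 2: Lower order terms.}
For each $z$, the functions $R$ and $\cU\kappa$ are bounded in $L^p(I_5)$. For $1\le s\le p$, H\"older's and Minkowski's inequalities give
\[
 \|\eta\,\cU\kappa(\cdot,z)\|_{L^s}+\|\cU g(\cdot,z)\|_{L^s}+(r+|z|)\|\Psi(\cdot,z)\|_{L^s}\le Cr^{\frac1s-\frac1p}.
\]
Since $p=2q+4$, it follows term by term that
\[
 \mathbf{II}\le C\Big[r^{\frac12-\frac{q+2}{2p}}+r^{1-\frac{q+2}p}+r^{1-\frac{q+1}p}\log\frac3r+r^{1-\frac2p}\Big]\le Cr^{\frac14}.
\]

\emph{Step 3: The leading term.}
Let $r_k=2^kr$. Let $\Sigma_0$ be the part of the domain of integration where $|z|<r$, and for $k\ge1$ let $\Sigma_k$ be the part where $r_{k-1}\le|z|<r_k$. Only indices with $r_k<4$ occur. For these, $J_{4r_k}\subset I_{20}$, and we put $H_k=\fint_{J_{4r_k}}\phi_c(\kappa)\dd x$. If $(x,z)\in\Sigma_k$ and $\chi_t(x,z)=1$, then the segment from $x$ to $x+z$ lies in $J_{3r_k}$.

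By \eqref{avg} and Jensen's inequality, $\phi_c(R)\le2\overline{\phi_c(\kappa)}$. Thus \eqref{Psi} and \eqref{shift} yield
\[
 \iint_{\Sigma_k}|R|^{q-2}|\Psi|^2\dd x\dd z
 \le\frac{C_o}{r_k^2}\int_0^1\!\!\iint_{\Sigma_k}\chi_t\Big[\overline{\phi_c(\kappa)}(x,z)+\phi_c(\kappa(x+tz))\Big]\dd x\dd z\dd t .
\]
For $k=0$ the triple integral is at most $C_or^2H_0$, by Fubini's theorem. For $k\ge1$ we have $\overline{\phi_c(\kappa)}\le C_oH_k$ where $\chi_t=1$, so the first summand contributes at most $C_orr_kH_k$. The second summand obeys the same bound on $\{x\in J_{2r}\}$, as one sees by integrating in $t$ first. On $\{x+tz\in J_{2r}\}$ we integrate in $x$ first and get $C_orr_kH_0$. Hence
\[
 \iint_{\Sigma_k}|R|^{q-2}|\Psi|^2\dd x\dd z\le C_o2^{-k}(H_k+H_0)\le C_o2^{-k}(k+3)\sum_{i=0}^{k+2}\Phi(r_i).
\]
In the last step we used \eqref{V} and $|(W)_{r_{i+1}}-(W)_{r_i}|^2\le2\Phi(r_{i+1})$. The inequalities of Cauchy--Schwarz and Young now give
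\[
 \mathbf I\le C_o\sum_{k\ge0}2^{-\frac k2}\Big[\eps D(r_{k+2})+\frac{k+3}\eps\sum_{i=0}^{k+2}\Phi(r_i)\Big].
\]
Changing the order of summation completes the proof.
\end{proof}

The weight $(|z|/r)^{1/2}$ in Lemma~\ref{lem:poinc} is small near $(x_o,0)$. It therefore acts as the hole in the following hole-filling argument.

\begin{proposition}[Local $C^{2,\alpha}$-estimate]\label{prop:local}
There are $M=M(q)$ and $\alpha=\alpha(n,q)\in(0,\frac12)$ such that $\|u''\|_{C^{0,\alpha}(I_1)}\le C(n,q,\Lambda)$ in every chart of size $M$.
\end{proposition}

\begin{proof}
For $\varrho\in(0,1]$ and $\sigma\in(0,\frac18]$ let $\omega(r)=\min\{r/\varrho,\varrho/r\}^\sigma$. Then
\begin{equation}\label{omega}
 \omega(r)\le\max\{r/r',r'/r\}^\sigma\omega(r'),\qquad
 \int_0^\infty\min\{r,1\}^{\frac14}\omega(r)\frac{\mathrm dr}r\le\frac2\sigma\varrho^\sigma .
\end{equation}
With $\delta=\max\{|x-x_o|,|z|\}$ we introduce
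\[
 \mathbf D=\int_0^\infty D(r)\omega(r)\frac{\mathrm dr}r,\qquad
 \mathbf P=\int_0^\infty\Phi(r)\omega(r)\frac{\mathrm dr}r,\qquad
 \mathbf E=\iint\omega(\delta)e^2\dd x\dd z .
\]
All three are finite, since $D$ and $\Phi$ are bounded. Fubini's theorem and \eqref{omega} give
\[
 \mathbf D=\iint e^2\int_\delta^\infty\omega(r)\frac{\mathrm dr}r\dd x\dd z\ge\frac1\sigma\mathbf E .
\]
In the same way, Lemma~\ref{lem:poinc} gives
\begin{equation}\label{P}
 \mathbf P\le C_o\iint e^2\int_{\delta/2}^\infty\Big(\frac\delta r\Big)^{\frac12}\omega(r)\frac{\mathrm dr}r\dd x\dd z+\frac C\sigma\varrho^\sigma
 \le C_o\sigma\mathbf D+\frac C\sigma\varrho^\sigma ,
\end{equation}
because the inner integral is at most $C_o\omega(\delta)$.

Next, integrate Lemma~\ref{lem:cacc} against $\omega(r)\frac{\mathrm dr}r$. By \eqref{omega}, the dilation by $2^k$ costs a factor of at most $2^{k/8}$. Choosing $\eps=\eps(n,q)$ small and absorbing, we get
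\[
 \mathbf D\le C_o\mathbf P+\frac C\sigma\varrho^\sigma\le C_o\sigma\mathbf D+\frac C\sigma\varrho^\sigma .
\]
Here $C_o$ is independent of $\sigma$. We fix $\sigma=\sigma(n,q)$ with $C_o\sigma\le\frac12$. Then $\mathbf D\le C\varrho^\sigma$, and $\mathbf P\le C\varrho^\sigma$ by \eqref{P}.

Since $\Phi(\varrho)\le2\Phi(r)$ for $r\in[\varrho,2\varrho]$, we conclude that $\Phi(\varrho)\le C\varrho^\sigma$ for all $x_o\in I_1$ and $\varrho\le1$. Campanato's theorem bounds $V(\kappa)$ in $C^{0,\sigma/2}(I_1)$. By \eqref{V}, the claim follows with $\alpha=\sigma/q$.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:main}}]
The first assertion follows from Proposition~\ref{prop:local}, applied at every point. Let now $\Gamma$ be a critical knot of length one and energy at most $E$. Variation by dilations gives $\lambda=(q-2)\E(\Gamma)$. By (F1), every point has a chart of size $M$ whose magnification factor depends only on $n,q,E$. Hence $\Lambda$ depends only on these data, and the estimate follows.
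\end{proof}

\section{Higher regularity}

In this section constants may depend on everything but $h$, and $|h|$ is small. We begin with a finite difference version of Bony's paralinearization \cite{Bo}.

\begin{lemma}\label{lem:chain}
Let $t\ge0$ and $j\in\mathbb N$. Let $Z$ be a bounded map on $I_{m+1}\times I_2$ with
\[
 \|\tau_hZ\|_{L^\infty(I_m\times I_2)}\le C|h|^\alpha,\qquad\|\tau_h^jZ\|_{L^2(I_m\times I_2)}\le C|h|^t .
\]
Let $H$ be smooth near the closure of the range of $Z$. Then, for every large $N$,
\[
 \|\tau_h^NH(Z)-DH(Z)\tau_h^NZ\|_{L^2(I_{m-1}\times I_2)}\le C|h|^{t+\alpha}.
\]
\end{lemma}

\begin{proof}
Fix an integer $l_o\ge2$ with $l_o\alpha\ge t+\alpha$, and let $N\ge jl_o$. For $0\le i\le N$ put $Z_i=Z(x+ih,z)-Z(x,z)$. Taylor's formula reads
\[
 H(Z(x+ih,z))=\sum_{l<l_o}\tfrac1{l!}D^lH(Z(x,z))[Z_i,\dots,Z_i]+O(|h|^{l_o\alpha}).
\]
Take the $N$-th difference with respect to $i$. The term $l=0$ drops out, and $l=1$ gives $DH(Z)\tau_h^NZ$. For $l\ge2$, the discrete Leibniz rule produces products of $l$ shifted differences of $Z_i$, whose orders add up to $N$. One factor has order at least $j$ and is $O(|h|^t)$ in $L^2$. Each of the others is $O(|h|^\alpha)$ in $L^\infty$.
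\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:smooth}}]
Let $\mathcal O$ be the displayed set of the theorem or, for even $q$, the set where the curvature does not vanish. It is open because $K$ is continuous. Given $X_o\in\mathcal O$ and $M$, take a chart of size $M$ so strongly magnified that the closure of the graph lies in $\mathcal O$ and $|u''-u''(0)|\le\frac12|u''(0)|$. By \eqref{avg}, $R$ stays away from zero. Hence $F_{RR}(U,R)$ is uniformly positive definite.

The map $Z=(x,u(x),U,R)$ is $C^{0,\alpha}$ in $x$, uniformly in $z$. Regarded as functions of $Z$, both $F$ and $G$ are smooth near its range. For $G$ this holds because the kernels in \eqref{G} do not vanish, or because $q$ is even.

Consider the assertion
\begin{equation}\label{At}
 \|\tau_h^jR\|_{L^2(I_m\times I_1)}\le C|h|^t\quad\text{for some }j\in\mathbb N .
\end{equation}
It holds for $t=0$ and $m=M-4$. We show that, for $m\ge20$, it passes from $(t,m)$ to $(t+\frac\alpha2,m-10)$. Lemma~\ref{lem:frac} with $p=2$, applied to $\tau_h^jv$, gives
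\begin{equation}\label{vt}
 \|\tau_h^{j+1}v\|_{L^2(I_{m-1})}\le C|h|^{t+\frac12}.
\end{equation}
On $I_{m-4}\times I_2$, the same bound follows for the differences of order $j+2$ of $u$, of $U$, and of $R\mathbf 1_{\{|z|\ge1\}}$. So Lemma~\ref{lem:chain} applies to $Z$. As $\alpha<\frac12$, we obtain for large $N$, in $L^2(I_{m-5}\times I_2)$,
\[
 \tau_h^NS=F_{RR}(U,R)\tau_h^NR+O(|h|^{t+\alpha}),\qquad
 |\tau_h^NR|+|\tau_h^NT|+|\tau_h^Nf|=O(|h|^t).
\]
Let $|x_o|\le m-10$, and let $\eta$ be as in Proposition~\ref{prop:energy}. We test \eqref{ELh} with $g=\eta\tau_h^Nv$. By \eqref{product} and \eqref{vt}, the functions $g$, $\cU g$ and $\cR g-\eta(x)\tau_h^NR$ are $O(|h|^{t+1/2})$ in $L^2$. Therefore
\[
 \iint_{Q_1(x_o)}|\tau_h^NR|^2\dd x\dd z\le C|h|^{2t+\alpha},
\]
which completes the induction step.

Given $k$, we take $M$ so large that $t\ge k$ is reached. Then \eqref{vt} and Lemma~\ref{lem:marchaud} give $v\in W^{k,2}$ near $0$. Since $k$ and $X_o$ are arbitrary, $\Gamma$ is smooth on $\mathcal O$. For even $q$, the interior of $\Gamma\setminus\mathcal O$ consists of straight segments, and together with $\mathcal O$ it forms an open dense set.
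\end{proof}

\section{A minimizer that is not smooth}

We first recall the planar case of an inequality due to Volkmann \cite{Vo}.

\begin{lemma}\label{lem:circle}
A knot $\Gamma\subset\R^2$ of length $\ell$ satisfies $\E(\Gamma)\ge(2\pi)^q\ell^{2-q}$, with equality exactly for circles.
\end{lemma}

\begin{proof}
We may assume that the energy is finite. Let $\nu$ be the outer normal. Then $K$ is the modulus of $\widetilde K=2\nu(X)\cdot(X-Y)/|X-Y|^2$. Gauss' formula for the double layer potential gives $\int_\Gamma\widetilde K\dH(X)=2\pi$ for $Y\in\Gamma$. Jensen's inequality proves the bound. Equality means that $\widetilde K\equiv2\pi/\ell$. For fixed $X$, this confines $Y$ to a circle.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{thm:example}}]
For large $\ell$, consider all planar links $\Gamma=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ with component lengths $1,1,\ell$, whose enclosed domains satisfy $\Omega_1\cap\Omega_2=\emptyset$ and $\Omega_1\cup\Omega_2\subset\Omega_3$. The latter conditions are invariant under planar isotopies.

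\emph{Step 1: Existence.}
By (F1), after translations, a minimizing sequence subconverges in $C^1$ to three knots. Their lengths and domains satisfy the same conditions. If two of them met, traversing one after the other would give a closed path, which has finite energy by Fatou's lemma. By (F2) the two knots would coincide. This is excluded by $\Omega_1\cap\Omega_2=\emptyset$ and $\ell>1$. So the limit $\Gamma$ is a link. It is a minimizer by Fatou's lemma, and hence critical in $\R^2$.

For a field $\mathcal X$ in $\R^n$ orthogonal to $\R^2$, the links $\Xi_t(\Gamma)$ and $\Xi_{-t}(\Gamma)$ are congruent. Since the first variation is linear in $\mathcal X$, the link $\Gamma$ is critical in $\R^n$ too.

\emph{Step 2: The shape as $\ell\to\infty$.}
In this step constants are independent of $\ell$. We have $K\le2/|X-Y|$. Comparison with three circles at mutual distances of order $\ell$ therefore gives
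\[
 \E(\Gamma)\le(2\pi)^q\big(2+\ell^{2-q}\big)+C\ell^{1-q}.
\]
By Lemma~\ref{lem:circle}, pairs of points on different components contribute at most $C\ell^{1-q}$, and the energies of $\Gamma_1$, $\Gamma_2$ and $\ell^{-1}\Gamma_3$ tend to $(2\pi)^q$. By (F1) and the equality case, these three knots converge in $C^1$ to circles, up to translations.

Let $i\in\{1,2\}$ and $Y\notin\Gamma_i$. As $\Gamma_i$ is $C^1$-close to a circle, we have $K(X,Y)\ge c(1+\dist(Y,\Gamma_i))^{-1}$ for $X$ in an arc of fixed length on the side of $\Gamma_i$ opposite to $Y$. Hence
\begin{equation}\label{far}
 \int_{\Gamma\setminus\Gamma_i}\big(1+\dist(Y,\Gamma_i)\big)^{-q}\dH(Y)\le C\ell^{1-q}.
\end{equation}
In particular $\dist(\Gamma_1,\Gamma_2)\to\infty$. The contribution of $\Gamma_3$ to \eqref{far} is at least $c(1+\dist(\Gamma_3,\Gamma_i))^{1-q}$, so $\dist(\Gamma_3,\Gamma_i)\ge c\ell$. Consequently, for large $\ell$, no tangent line of $\Gamma_3$ meets $\Gamma_1$.

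Dilating $\Gamma_i$ alone and using \eqref{far}, we find $\lambda_i=(q-2)\E(\Gamma_i)+o(1)$. So all points of $\Gamma_1$ and $\Gamma_2$ have charts for which the magnification factor and $\Lambda$ are independent of $\ell$. By Proposition~\ref{prop:local}, these two knots converge to circles in $C^2$. We fix $\ell$ so large that both have positive curvature.

\emph{Step 3: The singular term.}
Assume that $\Gamma$ is of class $C^\infty$. The disjoint convex bodies $\overline\Omega_1$ and $\overline\Omega_2$ have a common tangent line, which touches them at points $X_o$ and $Y_o$. Take a chart at $X_o$ in which this line is the first axis. Then $u(0)=v(0)=0$, and $u''$ has no zeros. Near $Y_o=(y_o,0)$, where $y_o\ne0$, the knot $\Gamma_2$ is the graph of a function $\psi$ with $\psi(y_o)=\psi'(y_o)=0$. After a reflection, $\psi''>0$.

Since $R$ is smooth and has no zeros, $S$ and $T$ are smooth. By \eqref{avg}, a shift in $x$ and an integration by parts, the double integral in \eqref{EL} is the integral of $g$ against a smooth function. Hence \emph{$f$ is smooth near $0$}.

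We now examine $G$ near $\zeta:=(x,\xi,a)=0$. Up to smooth positive factors, $K_a(X,Y)$ and $K(Y,X)$ are the moduli of
\[
 w_1=Y_2-\xi-a(Y_1-x)\qquad\text{and}\qquad w_2=\nu(Y)\cdot(Y-X).
\]
Near a simple zero of $Y\mapsto w_j$, we can take $w_j$ as the variable of integration. The corresponding part of \eqref{G} is then smooth in $\zeta$. At $\zeta=0$ the zeros are as follows.
\begin{itemize}
\item On $\Gamma_1\setminus\{X_o\}$ neither function vanishes, by strict convexity.
\item On $\Gamma_3$, Step 2 shows that $w_2$ has no zeros and that those of $w_1$ are simple.
\item On $\Gamma_2$ the zeros of $w_2$ are simple, because the curvature is positive. The only zero of $w_1$ is the double zero $Y_o$.
\end{itemize}
Near $Y_o$, the Morse lemma with parameters provides a coordinate $t$ with $w_1=t^2+\delta(\zeta)$. Here $\delta(\zeta)=\min_y[\psi(y)-\xi-a(y-x)]$, with $y$ near $y_o$, is smooth. Thus, up to a smooth function,
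\[
 G(\zeta)=\mathcal I(\zeta,\delta(\zeta)),\qquad\mathcal I(\zeta,s)=\int_\R b(\zeta,t)|t^2+s|^q\dd t,
\]
where $b$ is smooth and compactly supported in $t$, and $b(0,0)>0$. We have $\delta_a(0)=-y_o\ne0$ and $\delta_x(0)=0$. So $s(x)=\delta(x,u(x),v(x))$ satisfies
\[
 s(0)=0,\qquad s'(0)=-y_ou''(0)\ne0 .
\]

\emph{Step 4: The contradiction.}
Fix an integer $j>q+1$. If $q$ is not an integer, we consider $s>0$. Then
\[
 \partial_s^j\mathcal I=q(q-1)\cdots(q-j+1)\int_\R b(\zeta,t)(t^2+s)^{q-j}\dd t,
\]
and we substitute $t=s^{1/2}t'$. If $q$ is odd, we consider $s<0$. Then
\[
 \mathcal I=\int_\R b(\zeta,t)(t^2+s)^q\dd t+2|s|^{q+\frac12}\int_{-1}^1b\big(\zeta,|s|^{\frac12}t\big)(1-t^2)^q\dd t,
\]
and the first term is smooth. In both cases, as $(\zeta,s)\to0$ with $s$ of the chosen sign,
\[
 \partial_s^j\mathcal I=(c_*+o(1))|s|^{q+\frac12-j}\qquad\text{with }c_*\ne0 .
\]
Every derivative of $\mathcal I$ that has order less than $j$ in $s$ is $o(|s|^{q+\frac12-j})$. The definition of $f$ and the chain rule therefore give
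\[
 f^{(j-1)}(x)=\big(-c_*y_os'(0)^{j-1}+o(1)\big)|s(x)|^{q+\frac12-j}
\]
as $x\to0$ from the corresponding side. The right-hand side is unbounded, which contradicts the smoothness of $f$.
\end{proof}

\end{document}
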